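\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\Ba}{\mathscr B_\alpha}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\la}{\lambda}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{A uniqueness result in the Calder\'on problem for the Baouendi operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Calder\'on problem for the Baouendi operator $\Delta_z+|z|^{2\alpha}\Delta_t$ in $\R^m\times\R^k$, for every $\alpha>0$ and in all dimensions $m+k\ge3$. The Cauchy data on the boundary of an arbitrary bounded open set, which may cross the degeneracy manifold, determine every bounded potential, as well as potentials with a subcritical power singularity along that manifold. We also recover $C^2$ conductivities and, on every group of Heisenberg type except $\mathbb H^1$, bounded rotation invariant potentials for the sub-Laplacian. The proofs rest on an $L^2$ Carleman estimate whose degenerate weight is removed by Hardy's inequality, applied after a change of phase.
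\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The purpose of this note is to solve the inverse boundary value problem of Calder\'on for the operator
\begin{equation}\label{B}
\Ba u=\Delta_zu+|z|^{2\alpha}\Delta_tu,\qquad z\in\R^m,\quad t\in\R^k,\quad \alpha>0.
\end{equation}
This operator goes back to Baouendi \cite{Ba} and is a basic model in subelliptic analysis. It is the sum of the squares of the components of the gradient $X=(\nabla_z,|z|^\alpha\nabla_t)$, and it loses ellipticity on $M=\{z=0\}$.

Let $\Om\subset\R^{m+k}$ be a bounded open set, which is allowed to meet $M$. In $\Om$ we study the equation
\begin{equation}\label{main}
\Ba u=V(z,t)\,u,
\end{equation}
with a measurable complex potential satisfying
\begin{equation}\label{V}
|V(z,t)|\le\frac{C_0}{|z|^{s}},\qquad 0\le s<\min\{m,2\}.
\end{equation}
The choice $s=0$ gives all of $L^\infty(\Om)$. The question is whether $V$ is determined by the set $\mathscr C(V)$ of the Cauchy data of the solutions of \eqref{main}, see Definition \ref{D:cauchy}. If the Dirichlet problem is uniquely solvable, $\mathscr C(V)$ is the graph of the Dirichlet-to-Neumann map.

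For the Laplacian this question originates in \cite{Ca}. It has a positive answer by \cite{SU,NSU} in dimension at least three, and by \cite{Bu} in the plane. Without ellipticity, uniqueness cannot be taken for granted. Degenerate conductivities can hide a region from all boundary measurements \cite{GLU}, and for sums of squares a smooth potential can destroy even weak unique continuation \cite{Bah}. The earlier works closest to ours are the following.

\begin{itemize}
\item Dos Santos Ferreira, Kenig, Salo and Uhlmann \cite{DKSU}, and Dos Santos Ferreira, Kurylev, Lassas and Salo \cite{DKLS}, treat smooth Riemannian metrics conformal to a product with a Euclidean factor. Away from $M$, the operator \eqref{B} is associated with the conformal class of $|z|^{2\alpha}dz^2+dt^2$, which is of this type. But this metric is singular on $M$, and $V$ is replaced by $|z|^{-2\alpha}V$, so their theorems do not apply when $\overline\Om$ meets $M$. The recent solution of the smooth anisotropic problem in \cite{O} also concerns elliptic operators.
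\item Dairbekov studies the problem for the sub-Laplacian on the Heisenberg group $\mathbb H^n$ in \cite{D1}, and solves its nonlocal counterpart for fractional powers in \cite{D2}. As he points out in \cite{D2}, uniqueness for general bounded real potentials in the local problem is open.
\end{itemize}

To our knowledge, the following is the first global uniqueness theorem for arbitrary bounded potentials for a second order subelliptic operator that degenerates inside the domain.

\begin{thrm}\label{T:main}
Let $\alpha>0$ and $m,k\ge1$, with $m+k\ge3$. Let $\Om\subset\R^{m+k}$ be a bounded open set, and let $V_1,V_2$ satisfy \eqref{V} in $\Om$. If $\mathscr C(V_1)=\mathscr C(V_2)$, then $V_1=V_2$ a.e. in $\Om$.
\end{thrm}

Our second result concerns Calder\'on's original formulation, for the operator
\begin{equation}\label{L}
\mathscr L_\gamma u=\operatorname{div}_z(\gamma\nabla_zu)+|z|^{2\alpha}\operatorname{div}_t(\gamma\nabla_tu),
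\end{equation}
whose Dirichlet-to-Neumann form $\Lambda_\gamma$ is defined in \eqref{DN}.

\begin{thrm}\label{T:cond}
Let $\alpha,m,k$ be as in Theorem \ref{T:main}. Let $\Om$ be a bounded open set with $C^\infty$ boundary, such that $\p\Om\setminus M$ is dense in $\p\Om$ (this is automatic if $m\ge2$). If $\gamma_1,\gamma_2\in C^2(\overline\Om)$ are positive and $\Lambda_{\gamma_1}=\Lambda_{\gamma_2}$, then $\gamma_1=\gamma_2$.
\end{thrm}

The method also reaches the groups of Heisenberg type. Let $J_1,\dots,J_k$ be real skew-symmetric $m\times m$ matrices with $J_iJ_j+J_jJ_i=-2\delta_{ij}I$, and let $Y_i=\p_{z_i}+\sum_\ell(J_\ell z)_i\p_{t_\ell}$, $1\le i\le m$. The sub-Laplacian of the corresponding group is
\begin{equation}\label{H}
\Delta_H=\sum_{i=1}^mY_i^2=\mathscr B_1+2\sum_{\ell=1}^k\p_{t_\ell}\Theta_\ell,\qquad \Theta_\ell=J_\ell z\cdot\nabla_z.
\end{equation}
We call $V$ \emph{rotation invariant} if $V(e^{\theta J_\ell}z,t)=V(z,t)$ for all $\theta$ and $\ell$. On $\mathbb H^n=\C^n\times\R$ this means that $V(e^{i\theta}z,t)=V(z,t)$, so $V$ is an arbitrary function of $2n$ of the $2n+1$ variables.

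\begin{thrm}\label{T:H}
Let $\Om$ be a bounded open subset of a group of Heisenberg type other than $\mathbb H^1$, and let $V_1,V_2$ be bounded rotation invariant functions on the group. If the equations $\Delta_Hu=V_1u$ and $\Delta_Hu=V_2u$ have the same Cauchy data on $\p\Om$, then $V_1=V_2$ a.e. in $\Om$.
\end{thrm}

We now describe the proofs. Complex geometrical optics solutions are obtained from a Carleman estimate with the linear weight $t_1$. The natural such estimate for $\Ba$ carries the factor $|z|^{2\alpha}$ on the left and $|z|^{-2\alpha}$ on the right, and therefore cannot absorb a bounded potential. Banerjee and Garofalo \cite{BG} met the same obstruction in the strong unique continuation problem. They overcame it, for $m\ge3$ and $\alpha\le1$, by applying Hardy's inequality in the variable $z$ alone. That idea is our starting point.

In \cite{BG} the absorption takes place in a small ball. Here the domain is fixed, and a direct use of Hardy's inequality gives no gain in the large parameter when $\alpha\ge1$. We observe instead that the weighted norm in Hardy's inequality does not see the phase of a function. We therefore multiply each Fourier mode in $t$ by a suitable $e^{-i\kappa|z|^{\alpha+1}}$, and apply the inequality to the product, whose gradient satisfies a much better bound. This gives Theorem \ref{T:carl}, for all $m\ge1$ and $\alpha>0$. We then construct solutions whose leading terms vanish near $M$, and conclude with the support theorems of Helgason and Cormack.

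Several tools are borrowed. The multiplier in Lemma \ref{L:res} is modeled on those used for the Helmholtz equation in \cite{IS,BVZ,FKV}, and the shifted Fourier lattice is due to H\"ahner \cite{Ha}. The passage from special solutions to a ray transform follows \cite{DKSU,DKLS}. The boundary determination in Theorem \ref{T:cond} follows \cite{KV,Br}.

We do not treat the planar case $m=k=1$. Theorem \ref{T:H} answers the question in \cite{D2} only in part, since it excludes $\mathbb H^1$ and potentials without symmetry.

Section \ref{pre} contains the definitions, the two support theorems and the Carleman estimate. The three theorems are proved in Section \ref{S:proofs}.

\section{Preliminary results}\label{pre}

Functions are complex valued, the dot product is bilinear, and $\|\cdot\|$ is the $L^2$ norm. We write $t=(t_1,t')$ and
\[
\beta=\alpha+1,\qquad y=\frac{|z|^\beta}{\beta}.
\]
Then
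\begin{equation}\label{y}
\nabla_zy=|z|^{\alpha-1}z,\qquad \Delta_zy=(m+\alpha-1)|z|^{\alpha-1}.
\end{equation}
For smooth $\Psi$ and $A$, and $\tau\in\R$, we have
\begin{equation}\label{conj}
e^{-\tau\Psi}\Ba(e^{\tau\Psi}A)=\tau^2(X\Psi\cdot X\Psi)A+\tau\big(2X\Psi\cdot XA+A\,\Ba\Psi\big)+\Ba A.
\end{equation}

With $s$ as in \eqref{V}, let $S^{1,2}(\Om)$ be the Hilbert space of the functions $u$ such that $|z|^{-s/2}u$ and $Xu$ belong to $L^2(\Om)$. Let $S_0^{1,2}(\Om)$ be the closure of $C_0^\infty(\Om)$ in it. For bounded potentials we take $s=0$. The symmetric form
\[
\mathscr E_V(u,v)=\int_\Om\big(Xu\cdot Xv+Vuv\big)
\]
is bounded on $S^{1,2}(\Om)$. A function $u\in S^{1,2}(\Om)$ is a \emph{solution} of \eqref{main} if $\mathscr E_V(u,\cdot)$ vanishes on $S_0^{1,2}(\Om)$.

\begin{dfn}\label{D:cauchy}
The set of Cauchy data of \eqref{main} is
\[
\mathscr C(V)=\Big\{\big(u+S_0^{1,2}(\Om),\ \mathscr E_V(u,\cdot)\big)\ \Big|\ u\in S^{1,2}(\Om)\text{ is a solution}\Big\}.
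\]
The Cauchy data of $\Delta_Hu=Vu$ are defined in the same way, with $s=0$ and $Y=(Y_1,\dots,Y_m)$ in place of $X$.
\end{dfn}

The two entries are the weak forms of the trace and of the conormal derivative of $u$. For a conductivity $\gamma$ we take $s=0$. By the Poincar\'e inequality in $z$, every class $u+S_0^{1,2}(\Om)$ contains a unique weak solution $u_\gamma$ of $\mathscr L_\gamma u_\gamma=0$, and we set
\begin{equation}\label{DN}
\Lambda_\gamma(u,v)=\int_\Om\gamma\,Xu_\gamma\cdot Xv.
\end{equation}
This form is symmetric and depends only on the classes of $u$ and $v$. Moreover, $\Lambda_\gamma(u,\bar u)$ is the minimum of $\int_\Om\gamma|Xv|^2$ over the class of $u$.

\begin{lemma}\label{L:id}
If $\mathscr C(V_1)=\mathscr C(V_2)$ and $u_l$ is a solution with potential $V_l$, $l=1,2$, then
\[
\int_\Om(V_1-V_2)u_1u_2=0.
\]
The same holds for $\Delta_H$.
\end{lemma}

\begin{proof}
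Let $v$ be a solution with potential $V_2$ and the same Cauchy data as $u_1$. Since $v-u_1\in S_0^{1,2}(\Om)$ and $u_2$ is a solution, we have $\mathscr E_{V_1}(u_1,u_2)=\mathscr E_{V_2}(v,u_2)=\mathscr E_{V_2}(u_1,u_2)$.
\end{proof}

We need two facts from integral geometry. The first is Helgason's support theorem \cite[Ch. I, Theorem 2.6 and Corollary 2.8]{He}. It is stated there for continuous functions, and the version below follows by mollification.

\begin{lemma}\label{L:helg}
Let $h\in L^\infty(\R^2)$ have compact support, and let $K$ be compact and convex. Suppose that, for every direction with at most one exception, $h$ has integral zero on almost every line of that direction which is disjoint from $K$. Then $h=0$ a.e. outside $K$.
\end{lemma}

The second is essentially due to Cormack \cite{Co}. We include its short proof.

\begin{lemma}\label{L:cormack}
Let $h(y,\vt)$ be continuous on $(0,\infty)\times\R$, $2\pi$-periodic in $\vt$, and zero for $y\ge y_0$. If
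\[
\int_\R h\Big(|\Phi+ip|,\ \vt_0+\frac1\beta\arg(\Phi+ip)\Big)\,d\Phi=0
\]
for all $p>0$ and $\vt_0\in\R$, where $\arg\in(0,\pi)$, then $h\equiv0$.
\end{lemma}

\begin{proof}
Let $h_\ell(y)$ be the Fourier coefficients of $h$ in $\vt$. On the line $\R+ip$ we have $\arg(\Phi+ip)=\frac\pi2\pm\arccos\frac py$, where $y=|\Phi+ip|$. Taking Fourier coefficients in $\vt_0$, we find
\[
\int_p^{y_0}\frac{K(p,y)}{\sqrt{y-p}}\,h_\ell(y)\,dy=0,\qquad K(p,y)=\frac{y}{\sqrt{y+p}}\cos\Big(\frac\ell\beta\arccos\frac py\Big).
\]
The kernel $K$ is smooth on $\{0<p\le y\}$, because $(\arccos x)^2$ is analytic at $x=1$. Multiplying by $(p-r)^{-1/2}$ and integrating over $r<p<y_0$, we obtain
\[
\int_r^{y_0}L(r,y)h_\ell(y)\,dy=0,\qquad L(r,y)=\int_0^1\frac{K(r+\theta(y-r),y)}{\sqrt{\theta(1-\theta)}}\,d\theta.
\]
Here $L$ is smooth on $\{0<r\le y\}$ and $L(r,r)=\pi\sqrt{r/2}\ne0$. Differentiation gives $L(r,r)h_\ell(r)=\int_r^{y_0}\p_rL(r,y)h_\ell(y)\,dy$, and Gronwall's inequality shows that $h_\ell\equiv0$.
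\end{proof}

\subsection{The Carleman estimate}\label{S:carl}

We fix $R>0$ and a number $\sigma$ with $s<\sigma<\min\{m,2\}$, and we set
\[
B_R=\{z\in\R^m\mid|z|<R\},\qquad D=B_R\times(-R,R)^k.
\]
Constants in this subsection may depend on $m,k,\alpha,s,\sigma,R$ and $C_0$. The following form of Hardy's inequality holds in every dimension $m\ge1$.

\begin{lemma}\label{hardy}
For $w\in C_0^1(B_R)$ we have
\[
\big\||z|^{-\sigma/2}w\big\|\le\frac{2R^{1-\sigma/2}}{m-\sigma}\,\|\nabla w\|.
\]
\end{lemma}

\begin{proof}
Since $\operatorname{div}(|z|^{-\sigma}z)=(m-\sigma)|z|^{-\sigma}$, integration by parts gives
\[
(m-\sigma)\int|z|^{-\sigma}|w|^2\le2\int|z|^{1-\sigma}|w||\nabla w|\le2R^{1-\sigma/2}\big\||z|^{-\sigma/2}w\big\|\,\|\nabla w\|.\qedhere
\]
\end{proof}

The next lemma is the main step. Its constant is independent of the spectral parameter.

\begin{lemma}\label{L:res}
There exists $C>0$ such that, for all $\mu=\mu_1+i\mu_2\in\C$ and $u\in C_0^\infty(B_R)$,
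\begin{equation}\label{res}
\int|z|^{-\sigma}|u|^2+|\mu_2|\int|z|^{2\alpha}|u|^2\le C\int|z|^\sigma\big|\Delta u+\mu|z|^{2\alpha}u\big|^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $f=\Delta u+\mu|z|^{2\alpha}u$, and set
\[
F=\big\||z|^{\sigma/2}f\big\|,\qquad H=\big\||z|^{-\sigma/2}u\big\|,\qquad U=\big\||z|^\alpha u\big\|.
\]
The imaginary and the real part of $\int f\bar u$ give
\begin{equation}\label{energy}
|\mu_2|U^2\le FH,\qquad \|\nabla u\|^2\le\mu_1U^2+FH.
\end{equation}
By the first inequality it suffices to show that $H\le CF$. If $\mu_1\le|\mu_2|$, then \eqref{energy} and Lemma \ref{hardy} give $H^2\le C\|\nabla u\|^2\le2CFH$, as required.

Suppose now that $\mu_1>|\mu_2|$. Choose $\kappa=\pm\sqrt{\mu_1}$ so that $\ve=\mu_2/(2\kappa)\ge0$, and put
\[
w=e^{-i\kappa y}u,\qquad W=\|\nabla w\|.
\]
The function $w$ belongs to $C_0^1(B_R)$, and its second derivatives are integrable because $|z|^{\alpha-1}$ is. This justifies the integrations by parts below. Since $|w|=|u|$, Lemma \ref{hardy} applies to $w$ with the same left-hand side. Together with $\ve^2\le|\mu_2|$ and \eqref{energy}, it gives
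\begin{equation}\label{hw}
H\le CW,\qquad \ve U\le(FH)^{1/2}\le C(FW)^{1/2}.
\end{equation}
By \eqref{y} and $\kappa^2=\mu_1$, the equation for $w$ is
\[
e^{-i\kappa y}f=\Delta w+2i\kappa|z|^{\alpha-1}Tw,\qquad Tw=z\cdot\nabla w+\Big(\frac{m+\alpha-1}{2}+\ve|z|^\beta\Big)w.
\]
We multiply by $\overline{Tw}$, integrate, and take real parts. The term $2i\kappa|z|^{\alpha-1}|Tw|^2$ is imaginary and drops out. Using $\re\int\Delta w\;z\cdot\nabla\bar w=\frac{m-2}{2}W^2$, we obtain
\begin{equation}\label{poho}
\frac\beta2W^2+\ve\int|z|^\beta|\nabla w|^2=-\ve\beta\re\int|z|^{\alpha-1}\bar w\;z\cdot\nabla w-\re\int e^{-i\kappa y}f\,\overline{Tw}.
\end{equation}
The first term on the right is at most $\beta\ve UW$. Since $|z|^{1-\sigma/2}\le R^{1-\sigma/2}$, the second is at most
\[
F\,\big\||z|^{-\sigma/2}Tw\big\|\le CF(W+H+\ve U).
\]
We discard the second term on the left of \eqref{poho}, which is nonnegative, and use \eqref{hw}. This gives
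\[
W^2\le C\big(F^{1/2}W^{3/2}+FW+F^{3/2}W^{1/2}\big).
\]
Hence $W\le CF$, and $H\le CF$ by \eqref{hw}.
\end{proof}

For $\tau\in\R$ let
\[
P_\tau=e^{-\tau t_1}\Ba e^{\tau t_1}=\Delta_z+|z|^{2\alpha}\big(\Delta_t+2\tau\p_{t_1}+\tau^2\big).
\]

\begin{thrm}\label{T:carl}
Let $V$ satisfy \eqref{V} in $D$. There exist $C,\tau_0>0$ such that, for $|\tau|\ge\tau_0$ and $\vf\in C_0^\infty(D)$,
\begin{equation}\label{carl}
\int_D|z|^{-\sigma}|\vf|^2+|\tau|\int_D|z|^{2\alpha}|\vf|^2\le C\int_D|z|^\sigma|(P_\tau-V)\vf|^2.
\end{equation}
\end{thrm}

\begin{proof}
Expand $\vf$ in the orthogonal basis $e^{i\xi\cdot t}$ of $L^2((-R,R)^k)$, where $\xi\in\frac\pi R\big(\mathbb Z^k+(\frac12,0,\dots,0)\big)$. The coefficients belong to $C_0^\infty(B_R)$. On each of them $P_\tau$ acts as $\Delta_z+\mu|z|^{2\alpha}$, with
\[
\mu=\tau^2-|\xi|^2+2i\tau\xi_1,\qquad |\mu_2|\ge\pi|\tau|/R.
\]
Lemma \ref{L:res} and Parseval's identity give \eqref{carl} for $V=0$. In general, since $\sigma>s$, for every $\delta>0$ there is $C_\delta$ such that
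\[
|z|^\sigma|V|^2\le C_0^2|z|^{2(\sigma-s)}|z|^{-\sigma}\le\delta|z|^{-\sigma}+C_\delta|z|^{2\alpha}\qquad\text{in }D.
\]
The contribution of $V$ is absorbed by taking first $\delta$ small and then $|\tau|$ large.
\end{proof}

We denote by $\mathscr S(V)$ the space of the functions $u$ with $|z|^{-\sigma/2}u\in L^2(D)$ such that $\int_Du\,(\Ba-V)\vf=0$ for all $\vf\in C_0^\infty(D)$.

\begin{lemma}\label{L:solve}
Let $V$ satisfy \eqref{V} in $D$.
\begin{enumerate}
\item[(i)] If $|\tau|\ge\tau_0$ and $|z|^{-\alpha}f\in L^2(D)$, then $(P_\tau-V)r=f$ has a distributional solution in $D$ with
\[
\big\||z|^{-\sigma/2}r\big\|\le C|\tau|^{-1/2}\big\||z|^{-\alpha}f\big\|.
\]
\item[(ii)] If $u\in\mathscr S(V)$, then $Xu\in L^2_{\mathrm{loc}}(D)$. In particular, $u$ is a solution of \eqref{main} in every open set $\Om$ with $\overline\Om\subset D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The transpose of $P_\tau$ is $P_{-\tau}$. By \eqref{carl}, the linear functional
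\[
|z|^{\sigma/2}(P_{-\tau}-V)\vf\ \longmapsto\ \int_Df\vf,\qquad \vf\in C_0^\infty(D),
\]
is well defined on a subspace of $L^2(D)$, with norm at most $C|\tau|^{-1/2}\||z|^{-\alpha}f\|$. We represent it by $\tilde r\in L^2(D)$ of the same norm, and take $r=|z|^{\sigma/2}\tilde r$. This proves (i).

For (ii), let $g=Vu$, so that $|z|^{\sigma/2}g\in L^2(D)$. Let $u_\delta$ and $g_\delta$ be the mollifications of $u$ and $g$ in the variable $t$. On any given compact subset of $D$ we have $\Ba u_\delta=g_\delta$ for small $\delta$. By Lemma \ref{hardy} and duality, $g_\delta\in H^{-1}_{\mathrm{loc}}$. Hence
\[
(\Delta_z+\Delta_t)u_\delta=g_\delta+(1-|z|^{2\alpha})\Delta_tu_\delta\in H^{-1}_{\mathrm{loc}},
\]
and so $u_\delta\in H^1_{\mathrm{loc}}$. Testing the equation with $\chi^2\bar u_\delta$, where $\chi\in C_0^\infty(D)$ is real, we find
\[
\int\chi^2|Xu_\delta|^2\le C_\chi\Big(\|u\|^2+\big\||z|^{\sigma/2}g\big\|\,\big\||z|^{-\sigma/2}u\big\|\Big).
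\]
It remains to let $\delta\to0$.
\end{proof}

\section{Proof of Theorems \ref{T:main}, \ref{T:cond} and \ref{T:H}}\label{S:proofs}

All three theorems follow from a completeness property of products of solutions. In view of Theorem \ref{T:H}, we prove it for functions invariant under a closed subgroup $G\subset O(m)$, acting on the variable $z$. Averages over $G$ are taken with respect to the Haar probability measure.

\begin{prop}\label{P:complete}
Assume one of the following:
\begin{enumerate}
\item[(a)] $k\ge2$;
\item[(b)] $k=1$, $m\ge2$ and $G=\{I\}$;
\item[(c)] $k=1$, $\alpha=1$, $\R^m=\C^n$ with $n\ge2$, and $G=\{e^{i\theta}I\mid\theta\in\R\}$.
\end{enumerate}
Let $V_1,V_2$ and $F$ be $G$-invariant functions satisfying \eqref{V} in $D$. If
\begin{equation}\label{orth}
\int_DFu_1u_2=0
\end{equation}
for all $G$-invariant $u_1\in\mathscr S(V_1)$ and $u_2\in\mathscr S(V_2)$, then $F=0$ a.e.
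\end{prop}

\begin{proof}
We extend $F$ by zero and set $f=|z|^{-2\alpha}F$. This function has compact support and is bounded away from $M$.

\medskip
\noindent\emph{Step 1: Special solutions.}
Let $\mathcal U$ be an open subset of $\R^{m+k}\setminus M$, invariant under $G$ and under translations in $t_1$. Let $(t_1,\Phi,p,\eta)$ be smooth coordinates on $\mathcal U$, where $\Phi$ and $p$ are real and $\eta$ takes values in a manifold $\mathcal N$ with a smooth measure $d\eta$. Define $J>0$ by
\[
|z|^{2\alpha}\,dz\,dt=J\,dt_1\,d\Phi\,dp\,d\eta.
\]
We call these coordinates an \emph{admissible chart} if:
\begin{enumerate}
\item[(A1)] $\Phi,p,\eta$ do not depend on $t_1$, and $\Phi,p,J$ are $G$-invariant;
\item[(A2)] $|X\Phi|=|z|^\alpha$, and the vector field $X\Phi\cdot X$ annihilates $p$ and $\eta$;
\item[(A3)] there is $p_0$ such that $\{x\in\mathcal U\cap\overline D\mid p(x)\ge p_1\}$ is compact for every $p_1>p_0$.
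\end{enumerate}
We claim that in every admissible chart
\begin{equation}\label{moments}
\int f\,(t_1+i\Phi)^j\,b(p,\eta)\,dt_1\,d\Phi\,dp\,d\eta=0
\end{equation}
for all integers $j\ge0$ and all $b\in C_0^\infty((p_0,\infty)\times\mathcal N)$.

Let $\Psi=t_1+i\Phi$. By (A1) and (A2) we have $X\Psi\cdot X\Psi=0$ and $X\Phi\cdot X=|z|^{2\alpha}\p_\Phi$. The Euclidean divergence of this vector field is $\Ba\Phi$. Computing it in the chart, we find $\Ba\Phi=|z|^{2\alpha}J^{-1}\p_\Phi J$. Consequently,
\begin{equation}\label{transport}
2X\Psi\cdot XA+A\,\Ba\Psi=2|z|^{2\alpha}J^{-1/2}(\p_{t_1}+i\p_\Phi)(J^{1/2}A).
\end{equation}
Choose $\tilde b\in C_0^\infty((p_0,\infty))$ with $\tilde b(p)b(p,\eta)=b(p,\eta)$. Let $A_1$ be the average over $G$ of $J^{-1/2}\Psi^jb(p,\eta)$, and let $A_2=J^{-1/2}\tilde b(p)$. Both functions are $G$-invariant and make \eqref{transport} vanish. By (A3), their extensions by zero are smooth in $D$, have bounded derivatives there, and vanish near $M$.

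Put $\tau_1=\tau$ and $\tau_2=-\tau$, with $\tau$ large. By \eqref{conj},
\[
(P_{\tau_l}-V_l)\big(e^{i\tau_l\Phi}A_l\big)=e^{i\tau_l\Phi}(\Ba-V_l)A_l,\qquad l=1,2.
\]
The right-hand side is bounded and vanishes near $M$, both uniformly in $\tau$. Lemma \ref{L:solve}(i) therefore gives $r_l$ such that
\[
u_l=e^{\tau_lt_1}\big(e^{i\tau_l\Phi}A_l+r_l\big)\in\mathscr S(V_l),\qquad \big\||z|^{-\sigma/2}r_l\big\|\le C\tau^{-1/2}.
\]
Replacing $r_l$ by its average, we may assume that $u_l$ is $G$-invariant. We insert $u_1,u_2$ in \eqref{orth}. Since $|F|\le C|z|^{-\sigma}$, the terms containing $r_1$ or $r_2$ tend to zero as $\tau\to\infty$, and we obtain $\int_DFA_1A_2=0$. As $FA_2$ is $G$-invariant, the average in $A_1$ can be removed. This proves \eqref{moments}.

\medskip
\noindent\emph{Step 2: Reduction to a ray transform.}
Let $f_j(z,t')=\int_\R t_1^jf\,dt_1$. Since $f$ has compact support, it suffices to prove that $f_j=0$ for all $j\ge0$. We argue by induction, and assume that $f_i=0$ for $i<j$. Expanding the power in \eqref{moments}, we see that in every admissible chart
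\begin{equation}\label{ray}
\int f_j\,b(p,\eta)\,d\Phi\,dp\,d\eta=0\qquad\text{for all }b\in C_0^\infty((p_0,\infty)\times\mathcal N).
\end{equation}
It remains to exhibit enough charts to deduce that $f_j=0$.

\medskip
\noindent\emph{Step 3: Case} (a).
For $|\theta|<\pi/2$ we take $\mathcal U=\{z\ne0\}$ and
\[
\Phi=y\sin\theta+t_2\cos\theta,\qquad p=y\cos\theta-t_2\sin\theta,\qquad \eta=\Big(\frac z{|z|},t_3,\dots,t_k\Big),
\]
with $\mathcal N=\mathbb S^{m-1}\times\R^{k-2}$. Here $J=|z|^{m+\alpha-1}$, so (A1) holds, and (A2) follows from \eqref{y}. In $\overline D$ we have $y\cos\theta\ge p-R|\sin\theta|$, which gives (A3) with $p_0=R|\sin\theta|$.

Fix $\zeta\in C_0^\infty(\mathcal N)$, and let $h(y,t_2)=\int f_j\,\zeta(\eta)\,d\eta$ for $y>0$, and $h=0$ for $y\le0$. By \eqref{ray}, for each $\theta$ the integral of $h$ on the line $\{p=c\}$ vanishes for a.e. $c>R|\sin\theta|$. For $\delta>0$, let
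\[
K=\{0\le y\le\delta,\ |t_2|\le R\},\qquad h^\delta=h\,\mathbf 1_{\{y>\delta\}}.
\]
The function $h^\delta$ is bounded and has compact support. Consider a line $\{p=c\}$ disjoint from $K$. If $K\subset\{p<c\}$, then $c>R|\sin\theta|$, and $h^\delta=h$ on the line. If $K\subset\{p>c\}$, then the line misses the half-strip $\{y\ge0,\ |t_2|\le R\}$, which contains the support of $h$. Thus Lemma \ref{L:helg} applies to $h^\delta$, and gives $h=0$ a.e. in $\{y>\delta\}$. Since $\delta$ and $\zeta$ are arbitrary, $f_j=0$.

\medskip
\noindent\emph{Step 4: Cases} (b) \emph{and} (c).
Now $f_j$ is a function of $z$ alone. By a \emph{frame} we mean an orthonormal pair $(e,e')$, for the Euclidean product of $\R^m$ in case (b), and for the Hermitian product of $\C^n$ in case (c). Fix a unit vector $e_*$, and let $\mathcal N$ be the compact manifold of the frames $\eta=(e,e')$ with $e\in Ge_*$, endowed with its standard measure. The formula
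\[
z=r(e\cos\vt+e'\sin\vt),\qquad r>0,\quad 0<\vt<\pi/\beta,\quad (e,e')\in\mathcal N,
\]
defines coordinates on a $G$-invariant open subset of $\R^m\setminus\{0\}$. Indeed, in case (b) these are spherical coordinates with pole $e_*$, and $\pi/\beta<\pi$. In case (c) they are polar coordinates in $\C e_*$ and in its orthogonal complement, and $\pi/\beta=\pi/2$. We let $\mathcal U$ be the product of this set with $\R$, and define
\[
\Phi+ip=\frac1\beta\big(re^{i\vt}\big)^\beta=y\,e^{i\beta\vt}.
\]
This map sends the sector $0<\vt<\pi/\beta$ conformally onto the half-plane $\{p>0\}$, and its derivative has modulus $r^\alpha$. The gradients of $r$ and $\vt$ are orthogonal, have lengths $1$ and $1/r$, and are tangent to the sectors $\{\eta=\text{const}\}$. This gives (A2). Since $J$ depends only on $r$ and $\vt$, (A1) holds. Finally, (A3) holds with $p_0=0$, because $\Phi+ip$ is bounded in $\overline D$.

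Let $\mathcal G=O(m)$ in case (b) and $\mathcal G=U(n)$ in case (c). The identities \eqref{ray}, taken for all $e_*$ and $b$, are preserved when $f_j(z)$ is replaced by $f_j(\la Oz)$, with $\la>0$ and $O\in\mathcal G$. They therefore hold for
\[
\tilde f(z)=\int f_j(\la Oz)\,\chi(\la,O)\,d\la\,dO,\qquad \chi\in C_0^\infty((0,\infty)\times\mathcal G).
\]
As $(0,\infty)\times\mathcal G$ acts transitively on $\R^m\setminus\{0\}$, the function $\tilde f$ is continuous there. It also vanishes for large $|z|$. Hence $\int_\R\tilde f\,d\Phi=0$ for every frame and every $p>0$.

Rotating a frame $(e,e')$ in the real plane that it spans produces another frame. Consequently,
\[
h(y,\vt)=\tilde f\big((\beta y)^{1/\beta}(e\cos\vt+e'\sin\vt)\big)
\]
satisfies the hypothesis of Lemma \ref{L:cormack}, and $h\equiv0$. Every $z\ne0$ lies in the plane of some frame, so $\tilde f\equiv0$. Letting $\chi$ run through an approximate identity, we conclude that $f_j=0$.
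\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Choose $R$ so that $\overline\Om\subset D$, and extend $V_1,V_2$ by zero. By Lemmas \ref{L:solve}(ii) and \ref{L:id}, the function $F=V_1-V_2$ satisfies \eqref{orth}. Since $m+k\ge3$, either (a) or (b) of Proposition \ref{P:complete} holds with $G=\{I\}$. Hence $F=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cond}]
Let $d$ be the distance to $\p\Om$. We first show that
\begin{equation}\label{jet}
\gamma_1=\gamma_2\quad\text{and}\quad\nabla\gamma_1=\nabla\gamma_2\qquad\text{on }\p\Om.
\end{equation}
Suppose not. Since $\p\Om\setminus M$ is dense in $\p\Om$, after possibly exchanging the indices we can find a ball $B$ centered on $\p\Om$, with $\overline B\cap M=\varnothing$, such that $\gamma_1-\gamma_2\ge c\,d$ in $B\cap\Om$, with $c>0$. If $u\in S^{1,2}(\Om)$ and $\mathscr L_{\gamma_1}u=0$, then
\[
\int_\Om\gamma_1|Xu|^2=\Lambda_{\gamma_1}(u,\bar u)=\Lambda_{\gamma_2}(u,\bar u)\le\int_\Om\gamma_2|Xu|^2,
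\]
and therefore
\begin{equation}\label{mono}
\int_{\Om\cap B}d\,|Xu|^2\le C\int_{\Om\setminus B}|Xu|^2.
\end{equation}
Let $\psi_0$ be a real linear function whose restriction to $\p\Om$ is not critical at the center of $B$, and set
\[
\psi=\psi_0-d\,\frac{X\psi_0\cdot Xd}{|Xd|^2},\qquad \Xi=i\psi-d\,\frac{|X\psi|}{|Xd|}.
\]
On $\p\Om$, near the center of $B$, we have $X\psi\ne0$ and $X\psi\cdot Xd=0$, so that $X\Xi\cdot X\Xi=0$. After shrinking $B$, the function $\Xi$ is smooth in $\overline{B\cap\Om}$, and there
\[
|X\Xi\cdot X\Xi|\le Cd,\qquad |X\Xi|\ge c,\qquad -Cd\le\re\Xi\le-cd.
\]
Let $v=\chi e^{\la\Xi}$, where $\la$ is large and $\chi\in C_0^\infty(B)$ equals $1$ near the center. Then $|\mathscr L_{\gamma_1}v|\le C(\la+\la^2d)e^{-c\la d}$, and integration in the normal direction gives
\[
\|d\,\mathscr L_{\gamma_1}v\|\le C\la^{-1/2},\qquad \int_{\Om\cap B}d\,|Xv|^2\ge c>0.
\]
For $\vf\in S_0^{1,2}(\Om)$ we have $\|\vf/d\|_{L^2(\Om\cap\operatorname{supp}\chi)}\le C\|X\vf\|$. This follows from Hardy's inequality at the boundary, the ellipticity of $X$ in $B$, and the Poincar\'e inequality in $z$. Hence the solution $u=v_{\gamma_1}$ satisfies $\|X(u-v)\|\le C\la^{-1/2}$. As $\la\to\infty$, the left-hand side of \eqref{mono} stays bounded below, while the right-hand side tends to zero. This contradiction proves \eqref{jet}.

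Now let $g_l=\sqrt{\gamma_l}$ and $V_l=\Ba g_l/g_l=\Ba\log g_l+|X\log g_l|^2\in L^\infty(\Om)$. For $v,w\in S^{1,2}(\Om)$ we set
\[
E_l(v,w)=\int_\Om\gamma_l\,X\frac v{g_l}\cdot X\frac w{g_l}=\int_\Om\Big(Xv\cdot Xw-X(vw)\cdot X\log g_l+|X\log g_l|^2vw\Big).
\]
If $w\in S_0^{1,2}(\Om)$, then $E_l(v,w)=\mathscr E_{V_l}(v,w)$. Thus $v$ solves \eqref{main} with potential $V_l$ if and only if $\mathscr L_{\gamma_l}(v/g_l)=0$.

By \eqref{jet} we have $|g_1-g_2|+|\nabla\log(g_1/g_2)|\le Cd$. Using cutoffs that vanish for $d<\delta$, equal $1$ for $d>2\delta$, and have gradient $O(1/\delta)$, we obtain for all $v,w\in S^{1,2}(\Om)$
\begin{equation}\label{liouville}
E_1(v,w)-E_2(v,w)=\int_\Om(V_1-V_2)vw,\qquad \frac v{g_1}-\frac v{g_2}\in S_0^{1,2}(\Om).
\end{equation}
For the second statement we have also used that compactly supported elements of $S^{1,2}(\Om)$ belong to $S_0^{1,2}(\Om)$, as one sees by mollifying first in $t$ and then in $z$.

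If $v_l$ is a solution with potential $V_l$, $l=1,2$, it follows that
\[
E_1(v_1,v_2)=\Lambda_{\gamma_1}\Big(\frac{v_1}{g_1},\frac{v_2}{g_1}\Big)=\Lambda_{\gamma_2}\Big(\frac{v_1}{g_2},\frac{v_2}{g_2}\Big)=E_2(v_1,v_2).
\]
By \eqref{liouville}, $\int_\Om(V_1-V_2)v_1v_2=0$. As in the proof of Theorem \ref{T:main}, Proposition \ref{P:complete} gives $V_1=V_2$. Then $g_2$ is a solution with potential $V_1$, so $\mathscr L_{\gamma_1}(g_2/g_1)=0$. Moreover $g_2/g_1-1\in S_0^{1,2}(\Om)$ by \eqref{liouville}. Uniqueness in the Dirichlet problem yields $g_2=g_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:H}]
Let $G$ be the closed subgroup of $O(m)$ generated by the matrices $e^{\theta J_\ell}$. The potentials $V_1,V_2$ are $G$-invariant. If $k\ge2$ we are in case (a) of Proposition \ref{P:complete}, with $\alpha=1$. If $k=1$, then $J_1$ is a complex structure and the group is $\mathbb H^n$ with $n\ge2$, so we are in case (c). Choose $R$ so that $\overline\Om\subset D$.

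Let $u_l\in\mathscr S(V_l)$ be $G$-invariant. Then $\Theta_\ell u_l=0$ for all $\ell$, and \eqref{H} shows that $\Delta_Hu_l=V_lu_l$ in the sense of distributions. By Lemma \ref{L:solve}(ii) and the bound $|Yu_l|\le C|Xu_l|$, we have $Yu_l\in L^2(\Om)$. Lemma \ref{L:id} therefore gives
\[
0=\int_\Om(V_1-V_2)u_1u_2=\int_D\omega\,(V_1-V_2)u_1u_2,
\]
where $\omega$ is the average over $G$ of the indicator function of $\Om$. By Proposition \ref{P:complete}, $\omega\,(V_1-V_2)=0$ a.e. Since $\Om$ is open, $\omega>0$ in $\Om$. Hence $V_1=V_2$ a.e. in $\Om$.
\end{proof}

\end{document}
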